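\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\cl}[1]{\overline{#1}}

\title{A short proof of the Heymans--Stubbe characterisation\\
of quantaloids of closed cribles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heymans and Stubbe characterised the quantaloids of closed cribles on
small sites by four elementary axioms. Their proof constructs a locally
left exact nucleus and applies the Betti--Carboni classification of such
nuclei. We give a direct proof that needs neither step. It suffices to
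determine when a join of spans lies above an identity arrow; one
transposition then yields both the topology and the representation. The
proof is self-contained, and shows that two of the axioms can be replaced
by a single condition on identity arrows.
\end{abstract}

\section{Definitions and statement}

A \emph{quantaloid} $\Q$ is a category whose hom-sets are complete
lattices and whose composition preserves joins in each variable. A
\emph{homomorphism} (or $\mathsf{Sup}$-functor) is a functor preserving
joins. A \emph{map} is an arrow $f$ with a right adjoint $f^*$, so that
$1\le f^*f$ and $ff^*\le1$. The maps form a category $\Map(\Q)$, with
$(fg)^*=g^*f^*$, and they can be \emph{transposed}:
\[
 fp\le q\iff p\le f^*q,\qquad\quad pf^*\le q\iff p\le qf.
\]
A \emph{span} $(f,g)$ from $X$ to $Y$, with \emph{apex} $A$, is a pair
$f\colon A\to Y$, $g\colon A\to X$. Spans in a quantaloid will always
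consist of maps. The four axioms are as follows.
\begin{itemize}
\item[(L)] \emph{Locally localic:} binary meets distribute over arbitrary
joins in each hom-lattice.
\item[(D)] \emph{Map-discrete:} if $f\le g$ are maps, then $f=g$.
\item[(T)] \emph{Weakly tabular:} every arrow $q$ is the join of the
arrows $fg^*\le q$, for $(f,g)$ a span.
\item[(M)] \emph{Weakly modular:}
$fg^*\wedge mn^*\le f(g^*n\wedge f^*m)n^*$ for all spans $(f,g)$ and
$(m,n)$ from $X$ to $Y$.
\end{itemize}

Let $\C$ be a small category. A \emph{crible} $R\colon X\to Y$ is a set
of spans in $\C$ from $X$ to $Y$ such that $(f,g)\in R$ implies
$(fs,gs)\in R$. Ordered by inclusion, cribles form a quantaloid $\R(\C)$,
with composition and identities
\[
 SR=\{(f,g):(f,t)\in S\text{ and }(t,g)\in R\text{ for some }t\},
 \qquad \Delta_X=\{(s,s):\cod s=X\}.
\]
The \emph{converse} $R^\circ$ is obtained by reversing the spans of $R$.
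The \emph{graph} of $f\colon A\to Y$ is the crible
$[f]=\{(fs,s):\cod s=A\}$.

A \emph{Grothendieck topology} $K$ on $\C$ specifies covering sieves so
that: maximal sieves cover; if $U$ covers, so does every
$h^{-1}U=\{s:hs\in U\}$ (stability); and if $U$ covers and $s^{-1}V$
covers for all $s\in U$, then $V$ covers (transitivity). For a crible $R$
and a span $(f,g)$, both from $X$ to $Y$, put
\[
 R_{f,g}=\{s:(fs,gs)\in R\},\qquad\quad
 \cl R=\{(f,g):\text{the sieve }R_{f,g}\text{ covers}\}.
\]
Call $R$ \emph{closed} if $R=\cl R$. The closed cribles form Walters'
quantaloid $\R(\C,K)$ \cite{W}, with composition $\cl{SR}$, identities
$\cl{\Delta_X}$ and joins $\cl{\bigcup_i R_i}$ (see
Lemma~\ref{closure}).

Finally, for a small quantaloid $\Q$, define
$F\colon\R(\Map(\Q))\to\Q$, the identity on objects, and sets $J(X)$ of
sieves in $\Map(\Q)$, by
\[
 F(R)=\bigvee_{(f,g)\in R}fg^*,\qquad\quad
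 J(X)=\Big\{U\text{ a sieve on }X:\bigvee_{s\in U}ss^*=1_X\Big\}.
\]

\begin{theorem}[{Heymans and Stubbe \cite[Theorem 4.3]{HS}}]\label{main}
For a small quantaloid $\Q$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $\Q$ satisfies {\rm(L), (D), (T)} and {\rm(M)}.
\item[\rm(2)] $F$ is a full homomorphism preserving finite meets.
\item[\rm(3)] $J$ is a Grothendieck topology on $\Map(\Q)$, and
$\Q\cong\R(\Map(\Q),J)$.
\item[\rm(4)] $\Q$ is equivalent to $\R(\C,K)$ for some small site
$(\C,K)$.
\end{itemize}
In this case
$q^\circ=\bigvee\{gf^*:(f,g)\text{ a span with }fg^*\le q\}$ defines an
involution on $\Q$, for which $\Q$ is modular:
\begin{equation}\tag{Mod}\label{mod}
 rq\wedge p\le r(q\wedge r^\circ p),\qquad\quad
 rq\wedge p\le(r\wedge pq^\circ)q.
\end{equation}
\end{theorem}

\section{Previous work, and what is new}

The only earlier proof I know is the original one \cite{HS}, which is
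quoted in \cite{HS2}. Shulman \cite{Sh} proves a related equivalence
between sites and certain framed allegories. An allegory, however, comes
with an involution and the full modular law, which in Theorem~\ref{main}
are conclusions.

The main task is to pass from the axioms to a site. In \cite{HS} this
takes four steps:
\begin{itemize}
\item[(a)] show that $F$ is a homomorphism;
\item[(b)] show, by a calculation with two arbitrary spans, that $F$
preserves binary meets;
\item[(c)] assemble the local right adjoints of $F$ into a lax functor
$F^*$, and show that $F^*F$ is a locally left exact nucleus with quotient
$\Q$;
\item[(d)] apply the theorem of Betti and Carboni \cite{BC} that such
nuclei correspond bijectively to Grothendieck topologies.
\end{itemize}
The topology axioms for $J$, and the identification of the quotient with
the $J$-closed cribles, both come from the theorem quoted in (d).

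The new observation is that one only needs to know \emph{when $F(R)$ lies
above an identity}. Transposing the answer gives
\[
 fg^*\le F(R)\iff R_{f,g}\text{ belongs to }J.
\]
Stability of $J$ is a special case of this formula, and the formula
itself says that $F$ and closure identify the same cribles. So we keep
(a), need only a special case of (b), and dispense with (c) and (d).
Preservation of general meets becomes a consequence requiring no
calculation.

The argument also proves more: (L) and (M) can be replaced by one
condition on identities (Corollary~\ref{three}). The implication
$(4)\Rightarrow(1)$, sketched in \cite{HS}, is standard allegory theory
\cite{FS}. We write it out, together with the construction of
$\R(\C,K)$, so that no result is quoted without proof.

\section{The construction of $\R(\C,K)$}

This section only checks that Walters' definition makes sense; nothing in
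it is new.

\begin{lemma}\label{closure}
$\R(\C,K)$ is a quantaloid, and $R\mapsto\cl R$ is a full homomorphism
$\R(\C)\to\R(\C,K)$ preserving finite meets and converse.
\end{lemma}

\begin{proof}
Since $h^{-1}R_{f,g}=R_{fh,gh}$, the three topology axioms give, in
order, that $R\subseteq\cl R$, that $\cl R$ is a crible, and that $\cl R$
is closed. Covers are upward closed and closed under finite intersections.
(Use transitivity: for $s\in U$, the sieve $s^{-1}(U\cap V)$ equals
$s^{-1}V$, which is maximal if $U\subseteq V$.) Hence closure is monotone
and preserves finite meets. Like any closure operator, it sends unions to
joins of closed elements. It commutes with converse by symmetry.

If $(f,t)\in\cl S$ and $(t,g)\in\cl R$, then
$(SR)_{f,g}\supseteq S_{f,t}\cap R_{t,g}$ covers. Thus
$SR\subseteq\cl S\;\cl R\subseteq\cl{SR}$, so closure preserves
composition. Being surjective, it carries the quantaloid laws from
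$\R(\C)$ to $\R(\C,K)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

For any $\Q$, the assignment $F$ preserves joins. Since $ss^*\le1$, with
equality for $s=1$, it also satisfies
\[
 F(\Delta_X)=1_X,\qquad F([f])=f,\qquad F([f]^\circ)=f^*.
\]
We pass through the following weakening of (2).
\begin{itemize}
\item[$(2')$] \emph{$F$ is a full homomorphism, and for every crible
$R\colon A\to A$,}
\begin{equation}\tag{$\dagger$}\label{diag}
 1_A\le F(R)\iff\{s:(s,s)\in R\}\in J(A).
\end{equation}
\end{itemize}
The direction $\Leftarrow$ of \eqref{diag} always holds, by the
definitions of $F$ and $J$. Under (2), if $1_A\le F(R)$ then
$F(\Delta_A\cap R)=1_A\wedge F(R)=1_A$, which is the direction
$\Rightarrow$. So $(2)\Rightarrow(2')$. As $(3)\Rightarrow(4)$ is
trivial, the next three arguments prove the equivalence.

\subsection*{(1) implies $(2')$}

For an arrow $q$, the spans $(f,g)$ with $fg^*\le q$ form a crible
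$\hat q$, because $(fs)(gs)^*\le fg^*$. Axiom (T) says that
$F(\hat q)=q$, so $F$ is full.

We treat composition as in \cite{HS}. For maps $a,b,g,m$, transposition
and (D) show that $ab^*\le g^*m$ if and only if $ga=mb$. Expanding $g^*m$
by (T) therefore gives
\[
 F(S)F(R)=\bigvee_{\substack{(f,g)\in S\\(m,n)\in R}}f(g^*m)n^*
 =\bigvee_{\substack{(f,g)\in S\\(m,n)\in R}}\;\bigvee_{ga=mb}(fa)(nb)^*
 =F(SR).
\]
For the last equality, each $(fa,nb)$ lies in $SR$, with witness
$t=ga=mb$, and each member of $SR$ occurs, with $g=m$ and $a=b=1$.

Now suppose $1_A\le F(R)$. By (L), and (M) with $f=g=1_A$,
\begin{equation}\tag{$\ddagger$}\label{use}
 1_A=\bigvee_{(m,n)\in R}(1_A\wedge mn^*)
 \le\bigvee_{(m,n)\in R}(m\wedge n)n^*.
\end{equation}
By (T), $m\wedge n$ is a join of arrows $ab^*$. Each of these has
$a\le mb$ and $a\le nb$, so $mb=a=nb$ by (D). Hence $(a,a)\in R$ and
$ab^*n^*=aa^*$. Thus $1_A\le\bigvee\{aa^*:(a,a)\in R\}\le1_A$, which
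proves \eqref{diag}.

\subsection*{$(2')$ implies (3) and (2)}

Let $R$ be a crible and $(f,g)$ a span with apex $A$, both from $X$ to
$Y$. By the definition of composition,
$[f]^\circ R[g]=\{(a,b):(fa,gb)\in R\}$. Applying \eqref{diag} to this
crible gives
\begin{equation}\tag{$\star$}\label{key}
 fg^*\le F(R)\iff 1_A\le f^*F(R)g=F\big([f]^\circ R[g]\big)
 \iff R_{f,g}\in J(A).
\end{equation}

\emph{$J$ is a topology.} A maximal sieve contains the identity, so it
belongs to $J$. Let $U\in J(X)$. For stability, take a map
$h\colon A\to X$ and put $R=\{(s,s):s\in U\}$. Then $hh^*\le1_X=F(R)$, so
$h^{-1}U=R_{h,h}\in J(A)$ by \eqref{key}. For transitivity, if $s^{-1}V$
belongs to $J$ for all $s\in U$, then
\[
 1_X=\bigvee_{s\in U}s\Big(\bigvee_{h\in s^{-1}V}hh^*\Big)s^*
 \le\bigvee_{v\in V}vv^*\le1_X.
\]

\emph{The isomorphism.} Now \eqref{key} reads:
$fg^*\le F(R)$ if and only if $(f,g)\in\cl R$. Consequently
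\[
 F(S)\le F(R)\iff S\subseteq\cl R\iff\cl S\subseteq\cl R.
\]
Since $F$ and closure are both full homomorphisms and the identity on
objects, $\cl R\mapsto F(R)$ is a well-defined isomorphism
$\R(\Map(\Q),J)\to\Q$. This proves (3). It also proves (2): $F$ is
closure followed by an isomorphism, so it preserves finite meets.

\subsection*{(4) implies (1)}

An equivalence is an isomorphism on hom-lattices and preserves and
reflects adjunctions. Also, replacing the apex of $(f,g)$ by an isomorphic
object does not change $fg^*$. So (1) is invariant under equivalence, and
we may take $\Q=\R(\C,K)$.

The spans with apex $A$ in a crible $X\to Y$ form an ordinary relation
from $\C(A,X)$ to $\C(A,Y)$. Composition, identities, converse, unions
and intersections are computed separately for each $A$. Hence $\R(\C)$
inherits (L) and \eqref{mod} from ordinary relations. At each apex $[f]$
is the graph of a function, so $[f]$ is a map with right adjoint
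$[f]^\circ$. Moreover $[f][g]^\circ$ consists of the spans $(fs,gs)$, so
$R=\bigcup_{(f,g)\in R}[f][g]^\circ$, which gives (T). By
Lemma~\ref{closure}, closure carries (L), (T) and \eqref{mod} over to
$\Q$.

Let $f$ be any map of $\Q$. By \eqref{mod},
$1=f^*f\wedge1\le(f^*\wedge f^\circ)f\le f^\circ f$, so
$f^*\le f^\circ ff^*\le f^\circ$. The same inequality for the map
$(f^*)^\circ$, whose right adjoint is $f^\circ$, reads $f^\circ\le f^*$.
Thus $f^*=f^\circ$. If $f\le g$ are maps, then
$g\le gf^\circ f\le gg^\circ f\le f$, which proves (D). Two applications
of \eqref{mod} prove (M):
\[
 fg^\circ\wedge mn^\circ\le f(g^\circ\wedge f^\circ mn^\circ)
 \le f(g^\circ n\wedge f^\circ m)n^\circ.
\]

\subsection*{The involution}

We have just seen that converse is an involution on $\R(\Map(\Q),J)$
satisfying \eqref{mod}. The isomorphism $\cl R\mapsto F(R)$ transports it
to $\Q$, where it is given by $F(R)^\circ=F(R^\circ)$. Taking $R=\hat q$
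gives the stated formula. \qed

\section{Complements}

\begin{corollary}\label{three}
A small quantaloid is equivalent to some $\R(\C,K)$ if and only if it
satisfies {\rm(D)}, {\rm(T)} and the following condition: for every family
of pairs of maps $m_i,n_i\colon A_i\to A$,
\[
 1_A\le\bigvee_i m_in_i^*\quad\Longrightarrow\quad
 1_A\le\bigvee_i(m_i\wedge n_i)n_i^*.
\]
\end{corollary}

\begin{proof}
The calculation \eqref{use}, valid for any such family, derives this
condition from (L) and (M). It is the only use of those axioms in the
proof of $(1)\Rightarrow(2')$.
\end{proof}

For completeness we also prove the two further assertions about $J$ in
\cite[Propositions 4.4 and 4.5]{HS}. The first follows by regarding a
matching family as a crible. The second is proved as in \cite{HS}.

\begin{proposition}
Under the conditions of Theorem~\ref{main}, $J$ is subcanonical. If every
arrow $e\le1_X$ splits, that is, $e=ip$ with $pi=1$, then $J$ is the
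canonical topology.
\end{proposition}

\begin{proof}
Let $U\in J(X)$, and let $(t_s)_{s\in U}$ be a matching family of maps
into $Y$, so that $t_{sh}=t_sh$. Then $R=\{(t_s,s):s\in U\}$ is a crible,
and
\[
 RR^\circ\subseteq\Delta_Y,\qquad
 R^\circ R\supseteq\{(s,s):s\in U\},\qquad
 R[s]=[t_s]\quad(s\in U).
\]
Applying $F$ shows that $F(R)$ is a map, with right adjoint $F(R^\circ)$,
and that $F(R)s=t_s$. Any $t$ with $ts=t_s$ for all $s\in U$ equals
$\bigvee_{s\in U}tss^*=F(R)$. So representables are sheaves.

Now let $U$ cover $X$ in some subcanonical topology, and split
$e=\bigvee_{s\in U}ss^*$ as $e=ip$ with $pi=1$. For $s\in U$ we have
$s\le ss^*s\le es\le s$, so $es=s$. Then $ps$ is a map, because
$(s^*i)(ps)=s^*s\ge1$ and $(ps)(s^*i)\le pi=1$. The matching family
$(ps)_{s\in U}$ glues to a map $t$. Since $i$ is a map (with right adjoint
$p$) and $its=es=s$ for all $s\in U$, uniqueness of gluing gives $it=1_X$.
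Hence $e=eit=ipit=it=1_X$, that is, $U\in J(X)$. So $J$ is the largest
subcanonical topology.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BC} R. Betti and A. Carboni, Notion of topology for
bicategories, \emph{Cahiers Topologie G\'eom. Diff\'erentielle}
\textbf{24} (1983), 19--22.

\bibitem{FS} P. J. Freyd and A. Scedrov, \emph{Categories, Allegories},
North-Holland, 1990.

\bibitem{HS} H. Heymans and I. Stubbe, Elementary characterisation of
small quantaloids of closed cribles, \emph{J. Pure Appl. Algebra}
\textbf{216} (2012); arXiv:1012.3870. Numbering follows the arXiv version.

\bibitem{HS2} H. Heymans and I. Stubbe, Grothendieck quantaloids for
allegories of enriched categories, \emph{Bull. Belg. Math. Soc. Simon
Stevin} \textbf{19} (2012), no.~5; arXiv:1206.5975.

\bibitem{Sh} M. Shulman, Exact completions and small sheaves,
\emph{Theory Appl. Categ.} \textbf{27} (2012); arXiv:1203.4318.

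\bibitem{W} R. F. C. Walters, Sheaves on sites as Cauchy-complete
categories, \emph{J. Pure Appl. Algebra} \textbf{24} (1982), 95--102.

\end{thebibliography}
\end{document}
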